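\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\let\epsilon\varepsilon
\def\defn#1{\textit{\textbf{#1}}}

\title{Guarding the Exits:\\ A Short Proof that Pursuit--Escape Has a Unique Winner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the pursuit--escape game, an escaper of speed $1$ tries to reach an exit while a pursuer of speed $r$, confined to a domain of their own, is somewhere else. Abel, Akitaya, Demaine, Demaine, Hesterberg, Ku, and Lynch proved that this continuous game has a unique winner in all locally finitely rectifiable domains: the escaper below a critical speed ratio, and the pursuer from that ratio on. We give a short proof of the full theorem. One finite-cover argument replaces their discretized games, their use of Gale--Stewart determinacy, and their separate treatment of the critical speed. The proof identifies the critical ratio as the least Lipschitz constant of a set-valued map that fixes the exits. Writing down one such map also reproves their constant-factor formula for the critical ratio, lowers the factor from $10.89898$ to $8$, and extends the formula from polygons and polyhedra to all instances.
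\end{abstract}

\section{Introduction}

A human is inside a building and a zombie is outside. Where should the zombie wait? When the human is standing in a doorway, only that doorway will do. When the human is deep inside, many places may be equally good. In this paper, we keep track of all the good places at once, and find that the basic theorem about this game follows from how that set moves.

\paragraph{The problem: Pursuit--escape.}
Abel et al.~\cite{Escaping} formalized this scenario as the \defn{pursuit--escape game}. An \defn{escaper} with maximum speed $1$ and a \defn{pursuer} with maximum speed $r$ move continuously in their own domains, each watching the other. The escaper wants to reach an exit with the pursuer at least some fixed positive distance away. The foundational theorem of \cite{Escaping} says that exactly one player wins, and that there is a \defn{critical speed ratio} $r^*$ such that the winner is the pursuer precisely when $r\ge r^*$.

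Their proof \cite[Section~5]{Escaping}, the only one we know of, establishes the existence of a winner in several stages. It samples the domains to build a two-parameter family of games on graphs, and finds a winner of each by the Gale--Stewart theorem \cite{GS}. It transfers each player's strategies back to the continuous game, with errors in both speed and distance, and then refines the samples to settle every $r\ne r^*$. A further argument, in which the pursuer simulates infinitely many faster pursuers, settles $r=r^*$.

\paragraph{Related work: Continuous games.}
Such a theorem cannot be taken for granted. Bollob\'as, Leader, and Walters \cite{BLW}, whose notion of strategy the model adopts, showed that both players can have winning strategies for Lion and Man in suitable metric spaces. Mohar \cite{Mohar} proved a min-max theorem for a turn-based pursuit game on compact geodesic spaces.

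The closest antecedent of our method is the \emph{theorem of the alternative} of Krasovskii and Subbotin \cite{KS} for games governed by differential equations; see Cardaliaguet \cite{Cardaliaguet} for a version with nonanticipative strategies. Their plan is to delete the positions from which one player wins with room to spare, and to show that the other player can stay in what remains, the ``stable bridge''. We borrow this plan, though we use none of their results. Set-valued maps that are Lipschitz in Hausdorff distance also appear, as ``cores'', in the work of Fefferman and Shvartsman on Lipschitz selection \cite{FS}.

\paragraph{Our results: Unique winner.}
Section~\ref{sec:model} states the theorem and Section~\ref{sec:winner} proves it, working directly with continuous strategies. We call a pursuer position bad if the escaper can defeat a pursuer who starts anywhere near it \emph{and is slightly faster}. The first allowance makes the bad positions an open set, so that compactness applies. The second makes $r=r^*$ an ordinary case. The positions that are not bad form what we call a \emph{guard}, and the pursuer wins by following it.

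As in \cite{Escaping}, the domains may be unbounded, disconnected, and of any dimension, time is unlimited, and the Axiom of Choice is not needed. We keep two ingredients of the original proof, and prove both here: a delay argument showing that the players cannot both win (Lemma~\ref{lem:both}), and compactness in the shortest-path metric (Lemma~\ref{lem:metric}).

\paragraph{Our results: Approximation.}
Let $L$ be the supremum, over pairs of exits, of the pursuer's distance divided by the escaper's. Using the medial axis, Abel et al.\ showed that $L\le r^*\le 2(3+\sqrt6)L\approx 10.89898\,L$ for simple polygons and for polyhedra homeomorphic to a sphere \cite[Section~3.1]{Escaping}. In Section~\ref{sec:approx}, an explicit guard and the triangle inequality give $L\le r^*\le 8L$ for every instance. We do not revisit their exact solutions, approximation scheme, or hardness results.

\section{Model}
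\label{sec:model}

The game below is that of \cite[Section~2]{Escaping}. Only the notion of a guard is added.

\paragraph{Domains.}
A \defn{patch} is the image of a $1$-Lipschitz map $[0,1]^k\to\mathbb R^k$. A closed set $D\subseteq\mathbb R^k$ is \defn{locally finitely rectifiable} if it meets each closed Euclidean ball in a finite union of patches. An \defn{instance} consists of three such sets: a nonempty escaper domain $D_h$, a nonempty pursuer domain $D_z$, and a set of \defn{exits} $X\subseteq D_h\cap D_z$.

The \defn{intrinsic distance} $d_D(p,q)\in[0,\infty]$ is the infimum of the lengths of paths from $p$ to $q$ in $D$. We write $d_h$ and $d_z$ for the intrinsic distances of the two domains, and $B(q,a)$ for the closed $d_z$-ball of radius $a$ about $q$. The distance to the empty set is $\infty$. From now on, ``open'', ``closed'', and ``compact'' refer to intrinsic distance. We use two standard facts, proved in Appendix~\ref{app:metric}. Closed balls are compact, so a finite distance from a point to a closed set is attained; and points at finite distance are joined by a shortest path.

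\paragraph{Motion paths and strategies.}
Fix a real number $r\ge0$. In the game $G(r)$, an \defn{escaper path} is a map $h:[0,\infty)\to D_h$ that is $1$-Lipschitz for $d_h$, and a \defn{pursuer path} is a map $z:[0,\infty)\to D_z$ that is $r$-Lipschitz for $d_z$. A \defn{strategy} assigns a path of one player to every path of the other, subject to the \defn{nonbranching-lookahead constraint}: inputs that agree on $[0,t]$ have outputs that agree on $[0,t]$. In addition, all outputs of an escaper strategy must have the same starting point.

\paragraph{Win condition.}
An escaper path $h$ \defn{escapes by $\epsilon$} from a pursuer path $z$ if, at some time~$t$, we have $h(t)\in X$ and $d_z(h(t),z(t))\ge\epsilon$.
\begin{itemize}
\item The \defn{escaper wins} $G(r)$ if there are an $\epsilon>0$ and a strategy $H$ such that $H(z)$ escapes by $\epsilon$ from $z$ for every pursuer path $z$.
\item The \defn{pursuer wins} $G(r)$ if, for each $\epsilon>0$, there is a strategy $Z$ such that no escaper path $h$ escapes by $\epsilon$ from $Z(h)$.
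\end{itemize}
An escaper strategy that works for given $r$ and $\epsilon$ also works, by restriction, for smaller values of both.

\paragraph{Guards.}
In the next definition, think of $F(p)$ as the places where the pursuer may wait while the escaper is at $p$.

\begin{definition}
An \defn{$r$-guard} assigns to each $p\in D_h$ a nonempty set $F(p)\subseteq D_z$, subject to two conditions.
\begin{itemize}
\item \defn{Exit condition}: $F(x)=\{x\}$ for every $x\in X$.
\item \defn{Speed condition}: $d_z(q,F(p'))\le r\,d_h(p,p')$ whenever $q\in F(p)$ and $d_h(p,p')<\infty$.
\end{itemize}
\end{definition}

The speed condition says that $F$ is $r$-Lipschitz in Hausdorff distance. Apart from its last sentence, the following is the theorem of Abel et al.

\begin{theorem}[unique winner]\label{thm:main}
Every instance has a value $r^*\in[0,\infty]$ such that, for every real $r\ge0$, the escaper wins $G(r)$ if and only if $r<r^*$, and the pursuer wins $G(r)$ if and only if $r\ge r^*$. Moreover, an $r$-guard exists if and only if $r\ge r^*$.
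\end{theorem}

\section{Unique Winner}
\label{sec:winner}

\subsection{Both Players Cannot Win}

Two strategies can be played against each other once one of them is delayed a little. This is the argument of \cite[Section~5.2]{Escaping} in condensed form; see also \cite{BLW}.

\begin{lemma}\label{lem:both}
The escaper and the pursuer do not both win $G(r)$.
\end{lemma}

\begin{proof}
Suppose that $H$ always escapes by $\epsilon$, while $Z$ never allows an escape by $\epsilon/2$. Take $\delta>0$ with $r\delta\le\epsilon/2$, and define a map $T$ from pursuer paths to pursuer paths by
\[
T(z)(t)=Z(H(z))\bigl(\max\{t-\delta,0\}\bigr).
\]
All outputs of $T$ agree on $[0,\delta]$, because $H$ has a fixed starting point. Inputs that agree on $[0,t]$ have outputs that agree on $[0,t+\delta]$. So, for any pursuer path $z_0$ and all $n\ge1$, the iterates $T^n(z_0)$ and $T^{n+1}(z_0)$ agree on $[0,n\delta]$. They therefore stabilize to a pursuer path $z$ with $T(z)=z$.

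Let $h=H(z)$. At all times, $z$ is within $r\delta\le\epsilon/2$ of $Z(h)$. Since $h$ escapes by $\epsilon$ from $z$, it escapes by $\epsilon/2$ from $Z(h)$, a contradiction.
\end{proof}

\subsection{Some Player Wins}

Given a guard, the pursuer repeatedly heads for the nearest permitted point, as in Moreau's catching-up scheme for moving sets \cite{Moreau}.

\begin{lemma}[following a guard]\label{lem:follow}
If an $r$-guard exists, then the pursuer wins $G(r)$.
\end{lemma}

\begin{proof}
Replacing each $F(p)$ by its closure preserves both conditions, so assume that these sets are closed. Given $\epsilon>0$, take $\delta>0$ with $r\delta<\epsilon$. Against an escaper path $h$, let $q_{-1}=q_0$ be a point of $F(h(0))$, and for $i\ge1$ let $q_i$ be a point of $F(h(i\delta))$ nearest to $q_{i-1}$. The speed condition gives $d_z(q_{i-1},q_i)\le r\delta$.

During $[i\delta,(i+1)\delta]$, for each $i\ge0$, the pursuer runs at constant speed along a shortest path from $q_{i-1}$ to $q_i$. Points and paths are picked by a fixed rule (Appendix~\ref{app:metric} gives one). This motion has speed at most $r$ and depends only on $h$ up to time $i\delta$, so it defines a strategy $Z$.

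Suppose that $h(t)=x\in X$ with $t\in[i\delta,(i+1)\delta]$. Because $F(x)=\{x\}$, the speed condition gives $d_z(q_i,x)\le r(t-i\delta)$. The pursuer is within $r((i+1)\delta-t)$ of $q_i$. Adding, $d_z(Z(h)(t),x)\le r\delta<\epsilon$.
\end{proof}

The main step is to find a guard. The hypothesis below concerns only speeds \emph{above} $r$, while the conclusion concerns $r$ itself.

\begin{lemma}[finding a guard]\label{lem:find}
If there is no $r'>r$ for which the escaper wins $G(r')$, then an $r$-guard exists.
\end{lemma}

\begin{proof}
Say that a point $p\in D_h$ \defn{beats} a set $A\subseteq D_z$ if, for some \defn{slack} $s>0$, there is an escaper strategy in $G(r+s)$ that starts at $p$ and escapes by $s$ from every pursuer path starting in $A$. Any smaller positive slack then works too.

If $p$ beats each of $A_1,\dots,A_m$, then $p$ beats their union. Indeed, take the least of the slacks, and play the strategy for the first $A_i$ that contains $z(0)$, or for $A_1$ if none does. This is a valid strategy because the decision depends only on $z(0)$ and all $m$ strategies start at $p$.

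We claim that the following is an $r$-guard:
\[
F(p)=D_z\setminus\bigcup\{U\subseteq D_z : U\text{ is open and $p$ beats }U\}.
\]

\emph{Exit condition.}
Let $x\in X$. For every $a>0$, the point $x$ beats the open set $D_z\setminus B(x,a)$, by escaping at time $0$. Hence $F(x)\subseteq\{x\}$. If $x\notin F(x)$, then $x$ also beats $B(x,a)$ for some $a>0$, and so it beats the union $D_z$. Then the escaper wins $G(r+s)$ for some $s>0$, contrary to hypothesis.

\emph{Speed condition.}
Let $\ell=d_h(p,p')<\infty$, and suppose that $d_z(q,F(p'))>r\ell$. We must show that $q\notin F(p)$. For some $\eta>0$, the compact ball $K=B(q,r\ell+\eta)$ misses $F(p')$, so it is covered by open sets that $p'$ beats. Finitely many of them suffice. Thus $p'$ beats $K$, by some strategy $H$ with some slack $s$, which we decrease until $s(1+\ell)\le\eta$.

Let the escaper run from $p$ to $p'$ in time $\ell$, and then play $H$ against the rest of the pursuer's path, $t\mapsto z(\ell+t)$. If the pursuer has maximum speed $r+s$ and starts in $B(q,s)$, then
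\[
d_z(q,z(\ell))\le s+(r+s)\ell\le r\ell+\eta .
\]
So $z(\ell)\in K$, and the escaper escapes by $s$. Hence $p$ beats $B(q,s)$, which contains an open neighborhood of $q$, and $q\notin F(p)$.

\emph{Nonemptiness.}
If $d_h(x,p)<\infty$ for some exit $x$, then the two conditions give $d_z(x,F(p))<\infty$, so $F(p)\ne\emptyset$. Otherwise no exit is reachable from $p$, so $p$ beats no nonempty set and $F(p)=D_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r^*$ be the supremum of all $r$ for which the escaper wins $G(r)$, or $0$ if there are none. If $r<r^*$, then the escaper wins against some faster pursuer, and hence wins $G(r)$. The pursuer then does not win, by Lemma~\ref{lem:both}, and no $r$-guard exists, by Lemma~\ref{lem:follow}. If $r\ge r^*$, then Lemma~\ref{lem:find} provides an $r$-guard. The pursuer then wins, by Lemma~\ref{lem:follow}, and the escaper does not, by Lemma~\ref{lem:both}.
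\end{proof}

\section{$8$-Approximation}
\label{sec:approx}

By Theorem~\ref{thm:main}, we can bound $r^*$ without describing any more strategies. Define
\[
L=\sup\left\{\frac{d_z(x,y)}{d_h(x,y)} : x,y\in X,\ 0<d_h(x,y)<\infty\right\},
\]
with $L=0$ if there are no such pairs. The lower bound is \cite[Theorem~3.1]{Escaping}.

\begin{theorem}[lower bound]
Every instance has $r^*\ge L$.
\end{theorem}

\begin{proof}
If $r^*<\infty$, take an $r^*$-guard $F$. For exits $x,y$ with $d_h(x,y)<\infty$, we have $d_z(x,y)=d_z(x,F(y))\le r^*d_h(x,y)$.
\end{proof}

For the upper bound, the pursuer cannot simply follow the exit nearest to the escaper, because that exit may jump. The ``fringes'' of \cite{Escaping} deal with this by tolerating a target that is not quite the nearest. In the same spirit, we permit a ball around every exit that is at most three times as far away as the nearest one. The radii are set so that, by the time a ball vanishes, it lies inside the ball of the nearest exit.

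\begin{theorem}[upper bound]\label{thm:upper}
Every instance has $r^*\le 8L$.
\end{theorem}

\begin{proof}
Assume $L<\infty$; we construct an $8L$-guard. Let $\rho(p)=d_h(p,X)$. Where $\rho(p)=\infty$, set $F(p)=D_z$. Such points are at infinite distance from all points with finite $\rho$, so they need no further attention. Elsewhere, set
\[
w(p,x)=3\rho(p)-d_h(p,x),
\qquad
F(p)=\bigcup_{x\in X:\ w(p,x)\ge0}B\bigl(x,\,2L\,w(p,x)\bigr).
\]
An exit $y$ nearest to $p$ has $w(p,y)=2\rho(p)\ge0$, so $F(p)$ is nonempty. If $p\in X$, then only $x=p$ contributes, with radius $0$. This is the exit condition.

For the speed condition, let $q\in F(p)$ lie in the ball around $x$, and let $\ell=d_h(p,p')<\infty$. Write $w'=w(p',x)$. Because $w(\cdot,x)$ is $4$-Lipschitz,
\begin{equation}\label{eq:ball}
d_z(q,x)\le 2Lw'+8L\ell .
\end{equation}
If $w'\ge0$, then a shortest path from $q$ to $x$ reaches $B(x,2Lw')\subseteq F(p')$ within distance $8L\ell$.

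If $w'<0$, let $y$ be an exit nearest to $p'$. Then
\[
d_z(x,y)\le L\bigl(d_h(x,p')+\rho(p')\bigr)=L\bigl(4\rho(p')-w'\bigr).
\]
Adding this to \eqref{eq:ball} gives
\[
d_z(q,y)\le 4L\rho(p')+Lw'+8L\ell\le 2L\,w(p',y)+8L\ell .
\]
So a shortest path from $q$ to $y$ reaches $F(p')$ within distance $8L\ell$.
\end{proof}

For a simple polygon with $n$ vertices, in the exterior or moat model, Abel et al.\ compute $L$ to within a factor of $1+\epsilon$ in $O(n^4\log\frac1\epsilon)$ time \cite[Theorem~3.3]{Escaping}. By Theorem~\ref{thm:upper}, that algorithm approximates $r^*$ to within a factor of $8(1+\epsilon)$.

\section{Open Problems}

Guards suggest two further questions.
\begin{enumerate}
\item What is the least constant $c$ such that $r^*\le cL$ in every instance? We have shown $c\le8$. The equilateral triangle has $L=2$ and $r^*=(3+\sqrt5)\sqrt2$ \cite[Section~4.5]{Escaping}, so $c>3.7$.
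\item Does every simple polygon have an $r^*$-guard for which the set $\{(p,q):q\in F(p)\}$ is semialgebraic? A bound on its complexity could lead to an exact algorithm for $r^*$.
\end{enumerate}

\begin{thebibliography}{ADD20}

\bibitem[AAD$^+$20]{Escaping}
Zachary Abel, Hugo Akitaya, Erik D. Demaine, Martin L. Demaine, Adam Hesterberg, Jason S. Ku, and Jayson Lynch.
Escaping a polygon. arXiv:2007.08965, first posted 2020.

\bibitem[BLW12]{BLW}
B. Bollob\'as, I. Leader, and M. Walters.
Lion and man---can both win?
\emph{Israel Journal of Mathematics}, 189:267--286, 2012. arXiv:0909.2524.

\bibitem[BBI01]{BBI}
Dmitri Burago, Yuri Burago, and Sergei Ivanov.
\emph{A Course in Metric Geometry}. American Mathematical Society, 2001.

\bibitem[Car96]{Cardaliaguet}
Pierre Cardaliaguet.
A differential game with two players and one target.
\emph{SIAM Journal on Control and Optimization}, 34(4):1441--1460, 1996.

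\bibitem[FS18]{FS}
Charles Fefferman and Pavel Shvartsman.
Sharp finiteness principles for Lipschitz selections.
\emph{Geometric and Functional Analysis}, 28:1641--1705, 2018.

\bibitem[GS53]{GS}
David Gale and F. M. Stewart.
Infinite games with perfect information.
In \emph{Contributions to the Theory of Games II}, pages 245--266. Princeton University Press, 1953.

\bibitem[KS88]{KS}
N. N. Krasovskii and A. I. Subbotin.
\emph{Game-Theoretical Control Problems}. Springer, 1988.

\bibitem[Moh21]{Mohar}
Bojan Mohar.
Min-max theorem for the game of Cops and Robber on geodesic spaces. arXiv:2112.03018, 2021.

\bibitem[Mor77]{Moreau}
J. J. Moreau.
Evolution problem associated with a moving convex set in a Hilbert space.
\emph{Journal of Differential Equations}, 26(3):347--374, 1977.

\end{thebibliography}

\appendix

\section{Intrinsic Metrics Have Compact Balls and Shortest Paths}
\label{app:metric}

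Part~(1) below is essentially the lemma in the appendix of \cite{Escaping}. Part~(2) is the usual midpoint construction \cite[Chapter~2]{BBI}. Intrinsic distance is at least Euclidean distance, so Euclidean-closed subsets of a domain, such as $X$, are also intrinsically closed.

\begin{lemma}\label{lem:metric}
Let $D\subseteq\mathbb R^k$ be locally finitely rectifiable, with its intrinsic distance $d_D$.
\begin{enumerate}
\item[(1)] Every closed subset of $D$ that is bounded in $\mathbb R^k$ is compact. In particular, closed balls of finite radius are compact.
\item[(2)] If $\ell=d_D(p,q)<\infty$, then there is an $\ell$-Lipschitz path $[0,1]\to(D,d_D)$ from $p$ to $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $1$-Lipschitz map $[0,1]^k\to D$ sends each segment to a path in $D$ that is no longer than the segment. So the map is also $1$-Lipschitz for $d_D$, and its image is compact. The given set is a closed subset of a finite union of such images.

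(2) Consider the continuous function $m\mapsto\max\{d_D(p,m),d_D(m,q)\}$ on the compact ball of radius $\ell$ about $p$. It is at least $\ell/2$, and halving nearly shortest paths shows that its infimum is $\ell/2$. A minimizer is therefore a midpoint of $p$ and $q$. Inserting midpoints repeatedly defines an $\ell$-Lipschitz map from the dyadic rationals in $[0,1]$ into this ball. The ball is complete, so the map extends to $[0,1]$.
\end{proof}

\paragraph{Breaking ties.}
By part~(1), every nonempty closed subset of $D$ has a distinguished point: minimize the Euclidean norm, and then each coordinate in turn. This rule specifies the midpoints above and the points $q_i$ in Lemma~\ref{lem:follow}. Lemma~\ref{lem:find} selects only finitely many strategies at a time. Hence the proof of Theorem~\ref{thm:main} does not use the Axiom of Choice.

\end{document}
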